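\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the minimax lower bound for the structure factor of spatial point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mastrilli showed that a $\beta$-H\"older structure factor of a stationary point process, observed in a window $W\subset\R^d$, cannot be estimated at a rate better than $|W|^{-\beta/(2\beta+d)}$. We give a short proof by testing a Poisson process against a Thomas process with a small mean cluster size. The cumulants of this alternative are explicit. Its relative entropy is bounded by one use of Jensen's inequality and three uses of the Poisson generating functional. The proof covers every $\beta>0$, every nondecreasing loss and windows of any shape, and it also gives the lower bound for the pair correlation function. As a complement, we check that a classical lag-window estimator attains the rate for every $\beta>0$.
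\end{abstract}

\section{Introduction}\label{sec:intro}

The structure factor describes the second-order behaviour of a stationary point process in the frequency domain. Its statistical study goes back to Bartlett~\cite{Bartlett} and has recently been taken up again, for instance in~\cite{Rajala,YangGuan}. Lower bounds on the risk of spectral estimators have long been available for time series~\cite{Samarov}. For spatial point processes they are due to Mastrilli~\cite[Theorem~4.1]{Mastrilli}. He proved that, over the processes with a $\beta$-H\"older structure factor and bounded reduced cumulants of orders two to four, no estimator improves on the rate $|W|^{-\beta/(2\beta+d)}$. He also constructed a multitaper estimator with this rate when $\beta\le2$. Our purpose is to give a simpler proof of the lower bound (Theorem~\ref{thm:S}).

The proof in~\cite{Mastrilli}, which is the only earlier one that we know, compares a Poisson process with a Cox process directed by $1+\sin N$. Here $N$ is a Gaussian field with small variance and long but finite range. To bound the $\chi^2$ divergence, the window is reduced to a cube and cut into $2^d$ families of independent blocks. The families are separated by H\"older's inequality, and a series of Gaussian moments is summed on each block. A second argument, based on a Taylor expansion of the sine, finds the cancellations that keep the third and fourth cumulants bounded. The choice of the alternative is constrained by the need to make both arguments work.

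We use instead a Thomas process~\cite{Thomas,MW} of unit intensity, whose clusters have mean size $\eps$ and width $\rho$. Its reduced factorial cumulant measure of order $m$ is nonnegative with mass exactly $\eps^{m-1}$, so there is no cancellation to find. Its structure factor is one plus a Gaussian bump of height $\eps$. The apparent obstacle is that its $\chi^2$ divergence from the Poisson process is infinite (Remark~\ref{rmk:chi2}). We avoid it by working with the relative entropy and applying Jensen's inequality \emph{conditionally on the cluster centres}. All the remaining expectations can then be computed exactly, which leads to the bound $2\eps^2\rho^{-d}|W|$ of Lemma~\ref{lem:KL}. The window is never cut into blocks and enters the bound only through its volume.

Several ingredients are borrowed. The comparison of a Poisson process with a weakly fluctuating Cox process, the scaling of its covariance and the computation with an independent copy of the intensity all come from~\cite{Mastrilli}. That computation is an instance of the Ingster--Suslina method~\cite{IS,WuXu}. Applying Jensen's inequality to only part of the randomness is a familiar device in information theory (see, e.g.,~\cite{HouKramer}). The moment formulae for the Thomas process are classical. A bivariate process of displaced Poisson pairs is used in~\cite{SHK} for a different lower bound, on the location of the peak of a cross-correlation. Our contribution is the choice of the Thomas alternative and the entropy bound that makes it usable.

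Sections~\ref{sec:not} and~\ref{sec:pp} fix the setting. The lower bounds are stated in Section~\ref{sec:minimax} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:upper} and Appendix~\ref{app}, on which these proofs do not depend, show that the rate is attained. We do not revisit the results of~\cite{Mastrilli} that are specific to multitaper estimators.

\section{General notations}\label{sec:not}

A \emph{window} is a bounded Borel set $W\subset\R^d$ with Lebesgue measure $|W|>0$. Unless indicated otherwise, integrals are taken over $\R^d$ with respect to Lebesgue measure. We write $a\wedge b=\min(a,b)$, and $|\nu|$ stands for the total variation of a signed measure $\nu$. We set
$$G(x):=e^{-\pi|x|^2}\quad(x\in\R^d),\qquad \psi(s):=e^s-1-s\quad(s\in\R).$$
The function $\psi$ is nonnegative, and
\begin{equation}\label{eq:psi}
\psi(s)\le s^2,\qquad e^s-1\le 2s\qquad\text{for } 0\le s\le1 .
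\end{equation}

\section{Notations and standard facts on point processes}\label{sec:pp}

The material of this section can be found in the textbooks~\cite{DVJ,Kingman,MW}.

\subsection{Structure factor and cumulants}

We work under the same assumption as~\cite{Mastrilli}.

\begin{assumption}\label{ass}
The simple point process $\Phi$ on $\R^d$ is stationary and has intensity one. Its second factorial moment measure is $g(x-y)\,dx\,dy$, where the pair correlation function $g$ satisfies $g-1\in L^1(\R^d)\cap L^2(\R^d)$.
\end{assumption}

The structure factor of $\Phi$ is then
$$S(k):=1+\int (g(x)-1)e^{-\mathrm{i}k\cdot x}\,dx .$$
The factorial cumulant measures $\gamma^{(m)}$ are obtained from the factorial moment measures by the usual moment--cumulant relations. By stationarity, in the coordinates $(x_1-x_m,\dots,x_{m-1}-x_m,x_m)$, the measure $\gamma^{(m)}$ is the product of a reduced measure $\gamma^{(m)}_{\rm red}$ on $\R^{d(m-1)}$ and of Lebesgue measure. In particular, $\gamma^{(2)}_{\rm red}$ has density $g-1$.

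\subsection{Poisson and Cox processes}

A Poisson process $\Pi$ with intensity measure $\mu$ has the generating functional
\begin{equation}\label{eq:pgf}
\E\prod_{y\in\Pi}(1+f(y))=\exp\int f\,d\mu,\qquad f\in L^1(\mu),\ f>-1 .
\end{equation}
For a bounded real $f\in L^1(\mu)$, put $\overline\Pi(f):=\sum_{y\in\Pi}f(y)-\int f\,d\mu$. This variable is centred, and \eqref{eq:pgf} applied to $e^f-1$ reads
\begin{equation}\label{eq:exp}
\log\E\, e^{\overline\Pi(f)}=\int\psi(f)\,d\mu .
\end{equation}
On a window $W$, the Poisson process with an integrable intensity function $\lambda\ge0$ has density
\begin{equation}\label{eq:dens}
\phi\longmapsto e^{-\int_W(\lambda-1)}\prod_{x\in\phi}\lambda(x)
\end{equation}
with respect to the Poisson process of intensity one.

A Cox process directed by a random field $\Lambda\ge0$ is, given $\Lambda$, a Poisson process with intensity function $\Lambda$. Its factorial moment densities are $\E[\Lambda(x_1)\cdots\Lambda(x_m)]$. Hence the density of $\gamma^{(m)}$ is the joint cumulant $\kappa(\Lambda(x_1),\dots,\Lambda(x_m))$.

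\section{Minimax lower bounds}\label{sec:minimax}

Fix $(\beta,L,M)\in(0,\infty)^3$ and put
$$\alpha:=\frac{\beta}{2\beta+d},\qquad\text{so that}\qquad \frac1\alpha=2+\frac d\beta .$$
The following classes are those of~\cite{Mastrilli}.

\begin{definition}
Let $l$ be the integer such that $l<\beta\le l+1$. The class $\Theta(\beta,L)$ consists of the $l$ times differentiable functions $f:\R^d\to\R$ whose partial derivatives of order $l$ satisfy $|\partial^i f(x)-\partial^i f(y)|\le L|x-y|^{\beta-l}$ for all $x,y\in\R^d$.

Among the point processes that satisfy Assumption~\ref{ass} and
$$\max_{m\in\{2,3,4\}}|\gamma^{(m)}_{\rm red}|(\R^{d(m-1)})\le M,$$
those with $S\in\Theta(\beta,L)$ form the class $\mathcal P$, and those with $g\in\Theta(\beta,L)$ form the class $\mathcal P'$.
\end{definition}

For a nondecreasing loss $h:[0,\infty)\to[0,\infty)$, the minimax risk is
$$\mathcal R_h(W):=\inf_{\widehat S}\ \sup_{\Phi\in\mathcal P}\ \sup_{k_0\in\R^d}\E\Big[h\Big(|W|^{\alpha}\,\big|\widehat S(k_0;\Phi\cap W)-S(k_0)\big|\Big)\Big],$$
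where $\widehat S$ ranges over all estimators, which may depend on $W$.

\begin{theorem}\label{thm:S}
There are constants $b,c\in(0,\infty)$, depending only on $(d,\beta,L,M)$, such that for every nondecreasing $h:[0,\infty)\to[0,\infty)$, every window $W$ and every $t>0$,
\begin{equation}\label{eq:main}
\mathcal R_h(W)\ \ge\ \tfrac14\,e^{-c\,t^{1/\alpha}}\;h\big(t\wedge b|W|^\alpha\big).
\end{equation}
In particular, if $h$ is not identically zero, then
\begin{equation}\label{eq:inf}
\inf_{W:\,|W|\ge v}\mathcal R_h(W)>0,
\end{equation}
where $v=(t/b)^{1/\alpha}$ and $t>0$ is any point with $h(t)>0$. If $h$ is positive on $(0,\infty)$, then \eqref{eq:inf} holds for every $v>0$.
\end{theorem}

Inequality~\eqref{eq:inf} is the conclusion of \cite[Theorem~4.1]{Mastrilli}. We do not need the regularity hypothesis made there, namely that each window fills a fixed fraction of a centred cube.

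\begin{remark}
The theorem of~\cite{Mastrilli} is presented as a result on expanding windows, but its statement displays no lower bound on their volume. Such a bound has to be understood. Indeed $|S-1|\le M$ on $\mathcal P$, so the estimator $\widehat S\equiv1$ gives
\begin{equation}\label{eq:trivial}
\mathcal R_h(W)\le h(M|W|^\alpha),
\end{equation}
which tends to zero with $|W|$ when $h(0+)=0$. If $h$ is positive on $(0,\infty)$, then \eqref{eq:main} and \eqref{eq:trivial} settle every case: the infimum of $\mathcal R_h$ over a family of windows is positive if and only if their volumes are bounded below or $h(0+)>0$. If $h$ vanishes on an interval $[0,t_0]$, then $\mathcal R_h(W)=0$ for $|W|\le(t_0/M)^{1/\alpha}$. So the dependence of $v$ on $h$ in \eqref{eq:inf} is necessary, up to a constant factor.
\end{remark}

The two processes used in the proof satisfy $|\gamma^{(m)}_{\rm red}|(\R^{d(m-1)})\le 1\wedge M$ for \emph{all} $m\ge2$. The lower bound therefore persists under the Brillinger-mixing condition used for the concentration results of~\cite{Mastrilli}.

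Taking narrow clusters instead of wide ones gives the corresponding form of \cite[Theorem~4.2]{Mastrilli}.

\begin{theorem}\label{thm:g}
Theorem~\ref{thm:S} remains true, with the same constants, when $S$ and $\mathcal P$ are replaced by $g$ and $\mathcal P'$ in the definition of $\mathcal R_h(W)$.
\end{theorem}

\section{A minimax estimator of the structure factor}\label{sec:upper}

The rate of Theorem~\ref{thm:S} is attained by a classical construction: a lag-window estimator~\cite{Parzen} with a flat-top kernel~\cite{PR} and the translation edge correction. Estimators of this kind for $S(0)$ are studied in~\cite{HP}.

Fix a smooth even function $w:\R^d\to[0,1]$, supported in the unit ball and equal to one near the origin. Put $T:=|W|^{1/(2\beta+d)}$ and assume that
\begin{equation}\label{eq:W}
|W|\ge1,\qquad |W\cap(W+z)|\ge|W|/2\quad\text{for all } |z|\le T .
\end{equation}
This holds for all sufficiently large dilates of a fixed window, because $T=o(|W|^{1/d})$ and translations are continuous in $L^1(\R^d)$. With $\xi(dx):=\sum_{y\in\Phi}\delta_y(dx)-dx$, define
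$$\widehat S(k):=\iint a_k(x,y)\,\xi(dx)\xi(dy),\qquad
a_k(x,y):=\mathbf 1_{x,y\in W}\,\frac{w((x-y)/T)\cos(k\cdot(x-y))}{|W\cap(W+x-y)|},$$
where $a_k(x,y):=0$ if $|x-y|>T$. The next result is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:upper}
For every $\beta>0$ there is $K<\infty$, depending only on $(d,\beta,L,M,w)$, such that under \eqref{eq:W},
$$\sup_{\Phi\in\mathcal P}\ \sup_{k\in\R^d}\E\big[|\widehat S(k)-S(k)|^2\big]\le K|W|^{-2\alpha}.$$
\end{proposition}

\section{Proofs of the minimax lower bounds}\label{sec:proofs}

For probability measures $P\ll Q$, the relative entropy is $\KL(P,Q):=\int\log(dP/dQ)\,dP$. Besides the facts of Section~\ref{sec:pp}, we only quote the Bretagnolle--Huber inequality (see~\cite{BH} or \cite[Lemma~2.6]{Tsybakov}): for every event $A$,
\begin{equation}\label{eq:BH}
Q(A)+P(A^c)\ge\tfrac12\, e^{-\KL(P,Q)} .
\end{equation}
It will be applied to a Poisson process and to the following alternative.

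\begin{definition}\label{def:thomas}
Let $\eps,\rho>0$. Let $p(x):=(\sqrt2/\rho)^dG(\sqrt2\,x/\rho)$, which is the centred Gaussian probability density such that $p*p=\rho^{-d}G(\cdot/\rho)$. Let $\Pi$ be a Poisson process on $\R^d$ of intensity $1/\eps$. The Thomas process with parameters $(\eps,\rho)$ is, given $\Pi$, the Poisson process with intensity function
$$\Lambda(x):=\eps\sum_{y\in\Pi}p(x-y)=1+\overline\Pi\big(\eps\, p(x-\cdot)\big).$$
\end{definition}

This is a simple stationary Cox process of intensity $\E\Lambda(0)=1$. The first lemma shows that it is hard to distinguish from a Poisson process.

\begin{lemma}\label{lem:KL}
Let $\Phi$ be the Thomas process with parameters $(\eps,\rho)$, where $\eps\le1$ and $\eps^2\rho^{-d}\le1$. Let $W$ be a window, $P$ the law of $\Phi\cap W$, and $Q$ the law of the Poisson process of intensity one on $W$. Then
$$\KL(P,Q)\le 2\,\eps^2\rho^{-d}\,|W| .$$
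\end{lemma}

\begin{proof}
Let $\Pi'$ be a copy of $\Pi$ independent of $(\Pi,\Phi)$, and let $\Lambda'$ be the associated field. The nonnegative fields $\Lambda$, $\Lambda'$ and $\Lambda\Lambda'$ have mean one, so they are almost surely integrable on $W$. By \eqref{eq:dens}, the density of $P$ with respect to $Q$ is
$$\ell(\phi)=\E\Big[e^{-\int_W(\Lambda'-1)}\prod_{x\in\phi}\Lambda'(x)\Big].$$
Jensen's inequality, applied conditionally on $\Pi$, gives
\begin{equation}\label{eq:jensen}
\KL(P,Q)=\E\log\ell(\Phi\cap W)\le\E\log Z,\qquad Z:=\E[\ell(\Phi\cap W)\mid\Pi].
\end{equation}
We now integrate out $\Phi$, $\Pi'$ and $\Pi$, in this order.

\emph{Integration over $\Phi$.} By \eqref{eq:pgf}, the conditional mean of $\prod_{x\in\Phi\cap W}\Lambda'(x)$ given $(\Pi,\Pi')$ is $\exp\int_W(\Lambda'-1)\Lambda$. Hence, by Tonelli's theorem,
$$Z=\E\Big[\exp\int_W(\Lambda-1)(\Lambda'-1)\ \Big|\ \Pi\Big].$$

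\emph{Integration over $\Pi'$.} By Fubini's theorem, the last exponent equals $\overline{\Pi'}(F)$, where
$$F(y):=\eps\int_W p(x-y)(\Lambda(x)-1)\,dx .$$
Given $\Pi$, the function $F$ is fixed, bounded and integrable. Thus \eqref{eq:exp} yields
\begin{equation}\label{eq:Z}
\log Z=\frac1\eps\int\psi(F(y))\,dy .
\end{equation}

\emph{Integration over $\Pi$.} Put $\omega(y):=\int_Wp(x-y)\,dx$, so that $0\le\omega\le1$ and $\int\omega=|W|$. For fixed $y$, we have $F(y)=\overline\Pi(f_y)$ with
$$f_y(z):=\eps^2\int_Wp(x-y)p(x-z)\,dx,\qquad 0\le f_y\le\eps^2\|p*p\|_\infty=\eps^2\rho^{-d}\le1,\qquad \int f_y=\eps^2\omega(y).$$
By \eqref{eq:psi}, $\eps^{-1}\int\psi(f_y)\le\eps^{-1}\int f_y^2\le\eps^3\rho^{-d}\omega(y)\le1$. Since $F(y)$ is centred, \eqref{eq:exp} and \eqref{eq:psi} give
$$\E\,\psi(F(y))=\E\,e^{F(y)}-1=\exp\Big(\frac1\eps\int\psi(f_y)\Big)-1\le2\eps^3\rho^{-d}\omega(y).$$
Integrating over $y$ and using \eqref{eq:jensen} and \eqref{eq:Z}, we obtain $\KL(P,Q)\le2\eps^2\rho^{-d}|W|$.
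\end{proof}

The second lemma recalls the classical formulae for the cumulants of the Thomas process, with their proof.

\begin{lemma}\label{lem:cum}
The Thomas process with parameters $(\eps,\rho)$ satisfies Assumption~\ref{ass}, and
$$|\gamma^{(m)}_{\rm red}|(\R^{d(m-1)})=\eps^{m-1}\quad(m\ge2),\qquad g(x)=1+\frac{\eps}{\rho^{d}}\,G\Big(\frac x\rho\Big),\qquad S(k)=1+\eps\, G\Big(\frac{\rho k}{2\pi}\Big).$$
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, for real numbers $s_1,\dots,s_m$,
$$\log\E\exp\sum_{j=1}^m s_j(\Lambda(x_j)-1)=\frac1\eps\int\psi\Big(\eps\sum_{j=1}^m s_j\,p(x_j-y)\Big)dy .$$
For $m\ge2$, the coefficient of $s_1\cdots s_m$ is
$$\kappa(\Lambda(x_1),\dots,\Lambda(x_m))=\eps^{m-1}\int\prod_{j=1}^mp(x_j-y)\,dy .$$
Setting $x_m=0$ gives the density of $\gamma^{(m)}_{\rm red}$, which is nonnegative and integrates to $\eps^{m-1}$. The case $m=2$ reads $g-1=\eps\,p*p$, and $S$ follows by taking the Fourier transform of this Gaussian.
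\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Each derivative of $G$ is bounded and Lipschitz, so $G\in\Theta(\beta,C)$ for some $C=C(d,\beta)>0$. By scaling,
\begin{equation}\label{eq:scale}
1+a\,G(s\,\cdot)\in\Theta(\beta,Cas^\beta)\qquad\text{for all } a,s>0 .
\end{equation}
Put $b:=\frac12\min(1,M,L/C)$. Given $W$ and $t$, let
$$\delta:=2\big(t|W|^{-\alpha}\wedge b\big),\qquad r:=(C\delta/L)^{1/\beta}.$$
Then $\delta\le1\wedge M$, $r\le1$ and $C\delta r^{-\beta}=L$.

The Poisson process of intensity one belongs to $\mathcal P$ and has $S\equiv1$. By Lemma~\ref{lem:cum} and \eqref{eq:scale}, the Thomas process with parameters $(\eps,\rho)=(\delta,1/r)$ also belongs to $\mathcal P$, and it has $S(0)=1+\delta$. Since $\eps\le1$ and $\eps^2\rho^{-d}=\delta^2r^d\le1$, Lemma~\ref{lem:KL} gives
\begin{equation}\label{eq:KLfinal}
\KL(P,Q)\le2\delta^2r^d|W|=2(C/L)^{d/\beta}\delta^{1/\alpha}|W|\le c\,t^{1/\alpha},\qquad c:=2^{1+1/\alpha}(C/L)^{d/\beta}.
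\end{equation}
Let $\widehat S$ be any estimator and $A:=\{\phi:\widehat S(0;\phi)\ge1+\delta/2\}$. The error at frequency zero is at least $\delta/2$ on $A$ for the Poisson process, and at least $\delta/2$ on $A^c$ for the Thomas process. By \eqref{eq:BH} and \eqref{eq:KLfinal}, the larger of the two risks is at least
$$\frac{Q(A)+P(A^c)}2\;h\big(|W|^\alpha\delta/2\big)\ \ge\ \tfrac14\,e^{-c\,t^{1/\alpha}}\,h\big(t\wedge b|W|^\alpha\big).$$
This is \eqref{eq:main}. For $|W|\ge(t/b)^{1/\alpha}$, the right-hand side equals $\frac14e^{-ct^{1/\alpha}}h(t)$, which proves \eqref{eq:inf}. For the last assertion, take $t=bv^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
Keep $\delta$ and $r$ as above, and take $(\eps,\rho)=(\delta r^d,r)$. Then $\eps\le1\wedge M$ and $g=1+\delta\, G(\cdot/r)$. By Lemma~\ref{lem:cum} and \eqref{eq:scale}, this Thomas process belongs to $\mathcal P'$ and has $g(0)=1+\delta$. The Poisson process belongs to $\mathcal P'$ and has $g\equiv1$. Again $\eps^2\rho^{-d}=\delta^2r^d$, so \eqref{eq:KLfinal} holds. We conclude in the same way, with the event $A:=\{\phi:\widehat g(0;\phi)\ge1+\delta/2\}$.
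\end{proof}

\begin{remark}\label{rmk:chi2}
The conditioning in \eqref{eq:jensen} cannot be dropped. Without it, Jensen's inequality gives the bound $\log\E Z=\log(1+\chi^2(P,Q))$, and $\E Z=\infty$. To see this, let $n$ be the number of points of $\Pi$ in the closed unit ball $B$. On $B$ we have $F\ge an-\eps$, where $a:=\min_{y,z\in B}f_y(z)>0$. By \eqref{eq:Z}, $\log Z$ grows at least exponentially in $n$, whereas $\mathbb P[n=j]=e^{-O(j\log j)}$ as $j\to\infty$.
\end{remark}

\appendix

\section{Proof related to Section~\ref{sec:upper}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\Gamma_m$ be the ordinary cumulant measure of order $m$ of $\Phi$. It is a sum over the partitions of $\{1,\dots,m\}$, in which a partition with $j$ blocks contributes $\gamma^{(j)}$ placed on the corresponding diagonal~\cite[Chapter~5]{DVJ}. Thus
$$\Gamma_2(dx,dy)=\delta_x(dy)\,dx+(g(x-y)-1)\,dx\,dy,$$
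and both marginals of $|\Gamma_2|$ are at most $1+M$ times Lebesgue measure. Since $\{1,2,3,4\}$ has $14$ partitions with at least two blocks, we also have $|\Gamma_4|(W^4)\le(1+14M)|W|$.

\emph{Variance.} The random measure $\xi$ is centred and $a_k$ is symmetric, so
$$\operatorname{Var}[\widehat S(k)]=2\int a_k(x,y)a_k(x',y')\,\Gamma_2(dx,dx')\,\Gamma_2(dy,dy')+\int a_k\otimes a_k\,d\Gamma_4 .$$
By \eqref{eq:W}, $\|a_k\|_\infty\le2/|W|$ and $\|a_k\|_2^2\le4(2T)^d/|W|$. We use $2|uu'|\le u^2+u'^2$ in the first integral. Since $T\ge1$, we get
$$\operatorname{Var}[\widehat S(k)]\le2(1+M)^2\|a_k\|_2^2+(1+14M)|W|\,\|a_k\|_\infty^2\le K_1\frac{T^d}{|W|},$$
where $K_1$ depends only on $d$ and $M$.

\emph{Bias.} Write $w(z)=\int H(q)e^{-\mathrm{i}q\cdot z}dq$, where $H$ is a real Schwartz function. As $w=1$ near the origin, $\int H=1$ and all the moments of $H$ of positive order vanish. The formula for $\Gamma_2$ and the evenness of $g$ and $w$ give
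$$\E[\widehat S(k)]=1+\int w(z/T)(g(z)-1)e^{-\mathrm{i}k\cdot z}dz=\int H(q)\,S(k+q/T)\,dq .$$
Expand $S$ to order $l$ at $k$. The Taylor polynomial integrates against $H$ to $S(k)$, and the remainder is at most $d^{\,l}L|q/T|^\beta$ in absolute value. Hence
$$\big|\E[\widehat S(k)]-S(k)\big|\le d^{\,l}L\,T^{-\beta}\int|H(q)|\,|q|^\beta dq .$$
The result follows, because $T^d/|W|=T^{-2\beta}=|W|^{-2\alpha}$.
\end{proof}

\end{document}
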